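# An exact escape test and visit counts for stationary affine recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe determined the rate of escape of a shift selfsimilar additive sequence along a decreasing gauge, up to a factor $1\pm\varepsilon$ in the gauge. We prove the exact test, for every convergent random affine recursion $Y_n=A_nY_{n-1}+X_n$ in $\mathbb R^d$. The stationary chain visits a bounded sequence of balls infinitely often if and only if the sum of their stationary measures diverges. No moment, invertibility, irreducibility, separation or monotonicity assumption is needed. For deterministic or conformal matrices the targets may be arbitrary convex sets. We count the visits with an error of optimal order. We also characterize when the strong Borel–Cantelli property holds for all such targets. For Watanabe's sequences it holds exactly when $\mathbb E[\log^+|X_1|\,\log^+\log^+|X_1|]<\infty$.

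## 1. Introduction

### 1.1 Setting

Let $(A_n,X_n)_{n\in\mathbb Z}$ be i.i.d., where $A_n$ is a real $d\times d$ matrix and $X_n\in\mathbb R^d$. Put
$$f_n(y)=A_ny+X_n,\qquad F_k=f_1\circ\cdots\circ f_k,\qquad \Pi_k=A_1\cdots A_k ,$$
with $F_0$ and $\Pi_0$ the identity. Our only standing assumption is:

**(C)** Almost surely, $\Pi_k\to0$ and $F_k(0)=\sum_{j=1}^k\Pi_{j-1}X_j$ converges.

When no proper affine subspace is invariant, (C) is necessary for a non-anticipating stationary solution to exist [2]. Under (C),
$$Y_n=X_n+A_nX_{n-1}+A_nA_{n-1}X_{n-2}+\cdots$$
is a stationary Markov chain with $Y_n=f_n(Y_{n-1})$. It is a factor of an i.i.d. sequence, so it is mixing in the ergodic-theoretic sense. Let $\mu$ be the law of $Y_0$ and $\Sigma$ its support.

The shift $a$-selfsimilar additive sequences are exactly the sequences $W(n)=a^nY_n$ with $A_n=a^{-1}I$, $a>1$, and $\mathbb E\log^+|X_1|<\infty$ [13, Theorem 2.1].

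### 1.2 Previous results

Put $\Phi(r)=\mathbb P(|Y_0-x|\le r)$. Extending [12], Watanabe [13, Theorems 1.1, 1.2, 3.1] proved the following for $A_n=a^{-1}I$ and $\mu$ not carried by a hyperplane. For non-increasing $g>0$,
$$\liminf_{n\to\infty}\frac{|Y_n-x|}{g(n)}=\inf\Big\{c>0:\sum_n\Phi(cg(n))=\infty\Big\}\quad\text{a.s.}\tag{1}$$
Some such $g$ gives the value $1$ if and only if $\Phi$ is not of dominated variation. Here dominated variation means that $\Phi>0$ on $(0,\infty)$ and $\limsup_{r\downarrow0}\Phi(2r)/\Phi(r)<\infty$.

When the value is $1$, formula (1) does not decide whether $|Y_n-x|\le g(n)$ infinitely often. I know of no later improvement of these theorems in their full generality. Two neighbouring results are the closest.

* Huang, Li and Velani [9] treat Gibbs measures on compact self-conformal sets with the open set condition; see also the survey [8]. They show that the number of visits of the expanding dynamics to a sequence of balls is $\Psi+O(\Psi^{1/2}\log^{3/2+\varepsilon}\Psi)$, where $\Psi$ is the sum of the measures. Their proof uses uniform exponential mixing.
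* Dedecker, Merlevède and Rio [3] give Borel–Cantelli criteria for stationary sequences, with an application to a heavy-tailed scalar autoregression. The criteria require decay of dependence coefficients, irreducibility, or conditions on the targets beyond divergence of the series.

### 1.3 New results

Call a sequence of Borel sets $(K_n)_{n\ge1}$ **admissible** if $\bigcup_n K_n$ is bounded and (a) or (b) holds.

**(a)** For some $m$, each $K_n$ is a Boolean combination of at most $m$ sets $\{q>0\}$, with $q$ a polynomial of degree at most $m$. This covers arbitrary Euclidean balls, ellipsoids, boxes and annuli.

**(b)** Each $K_n$ is convex, and one of the following holds:

* (b1) $A_1$ is deterministic;
* (b2) $A_1$ is a.s. a nonzero multiple of an orthogonal matrix;
* (b3) $\Sigma$ meets the relative interior of its convex hull.

Let $Y_n^*$ denote either $Y_n$ for all $n$ (forward time) or $Y_{-n}$ for all $n$ (backward time). Put
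$$p_n=\mu(K_n),\qquad \Psi_N=\sum_{n=1}^Np_n,\qquad S_N=\sum_{n=1}^N1_{K_n}(Y_n^*).$$
Given a closed ball $B\supset\bigcup_nK_n$ with $\mu(B)\ge3/4$, put
$$R_N=\frac1{\mu(B)}\sum_{n=1}^Np_n1_B(Y_n^*).$$
If $\Sigma$ is bounded we may take $B\supset\Sigma$, and then $R_N=\Psi_N$.

**Theorem 1.** *Assume (C) and let $(K_n)$ be admissible. The following hold in both time directions.*

1. *$\mathbb P(Y_n^*\in K_n\text{ i.o.})$ equals $1$ if $\sum p_n=\infty$, and $0$ otherwise.*
2. *If $\sum p_n=\infty$, then almost surely*
$$S_N=R_N+O\big(\sqrt{\Psi_N\log\log\Psi_N}\big).$$
3. *If $\sum p_n=\infty$, then $S_N/\Psi_N\to1$ in probability and $\limsup S_N/\Psi_N=1$ a.s. If also $(p_n)$ is non-increasing, then $S_N/\Psi_N\to1$ a.s.*

**Corollary 2.** *Assume (C) and let $x\in\mathbb R^d$. For every sequence $r_n\ge0$,*
$$\mathbb P\big(|Y_n^*-x|\le r_n\text{ i.o.}\big)=\begin{cases}1&\text{if }\sum\Phi(r_n)=\infty,\\0&\text{if }\sum\Phi(r_n)<\infty.\end{cases}\tag{2}$$
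*Consequently (1) holds for every positive sequence $g$. If $\Phi$ is of dominated variation, the value in (1) is $0$ or $\infty$ according as $\sum\Phi(g(n))$ diverges or converges. Otherwise it equals $1$ for some non-increasing $g$. Under (b1), (b2) or (b3), any norm may replace the Euclidean norm.*

The error term in Theorem 1 cannot be improved.

**Theorem 3.** *Assume (C) and use forward time. Let $K_n$ be the closed ball $B(x,r_n)$, where $r_n\downarrow0$ and $\sum p_n=\infty$. Suppose $\mathbb P(F_k(x)=x)=0$ for all $k\ge1$. Then*
$$\frac{S_N-R_N}{\sqrt{\Psi_N}}\Rightarrow\mathcal N(0,1),\qquad \limsup_{N\to\infty}\frac{\pm(S_N-R_N)}{\sqrt{2\Psi_N\log\log\Psi_N}}=1\quad\text{a.s.}$$

For deterministic $A_1=A$, the hypothesis on $x$ says that $(I-A^k)x$ is never an atom of $F_k(0)$. It therefore excludes at most countably many points.

The random main term $R_N$ cannot in general be replaced by $\Psi_N$, even to first order. Let $T_B=\inf\{n\ge0:Y_n\in B\}$.

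**Theorem 4.** *Assume (C) and fix a time direction. The following are equivalent.*

1. *$S_N/\Psi_N\to1$ a.s. for every admissible sequence with $\sum p_n=\infty$.*
2. *$\mathbb E\log^+T_B<\infty$ for some ball $B$.*

*If $A_1$ is deterministic and invertible, they are also equivalent to*

3. *$\mathbb E[\log^+|X_1|\,\log^+\log^+|X_1|]<\infty$.*

Thus Watanabe's theorems are sharpened in their own setting, and extended to moving targets and random matrices.

For a finite affine iterated function system with Bernoulli weights, $(Y_{-n})$ is the projected shift orbit. Theorem 1 then gives the count $\Psi_N+O(\sqrt{\Psi_N\log\log\Psi_N})$ for every self-affine measure, with arbitrary overlaps. For self-similar measures this improves the error term of [9] and allows all convex targets. The nonlinear maps and general Gibbs measures of [9] are not treated here.

Section 8 shows that neither the boundedness of the targets nor the extra hypothesis in (b) can be dropped.

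**Method.** The key step is a renewal inequality (Lemma 5), which gives a *summable* loss of memory with no moment assumption. Its hypothesis is related to the splitting condition of Dubins and Freedman [4] and Bhattacharya and Majumdar [1]. A first-entrance decomposition then gives a bounded potential, analogous to that of Neveu's special functions for Harris chains [10]. We finish with Gordin's martingale decomposition [5], which was used for shrinking targets of expanding maps in [7].

## 2. Summable loss of memory

Let $Q$ be the transition operator, so that $Q^k\varphi(y)=\mathbb E\varphi(F_ky)$. Let $\mathcal F_n=\sigma(f_j:j\le n)$.

We have $\mathbb E\mu(f_1^{-1}\Sigma)=1$, and a closed set of full measure contains $\Sigma$. Hence $f_1(\Sigma)\subset\Sigma$ almost surely.

For a class $\mathcal C$ of Borel sets and a bounded set $B$, define
$$u_k=u_k(\mathcal C,B)=\sup_{K\in\mathcal C}\ \sup_{y,y'\in\Sigma\cap B}\mathbb P\big(1_K(F_ky)\ne1_K(F_ky')\big),\qquad k\ge0 .$$
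Call $\mathcal C$ *summable* if $\sum_ku_k<\infty$ for every bounded $B$.

**Lemma 5.** *Suppose $\mathcal C$ is closed under preimages by affine maps and satisfies:*

**(P)** *There are a finite set $\Lambda\subset\Sigma$ and $\delta>0$ such that, for each $K\in\mathcal C$, the function $1_K$ is constant on $\Sigma\cap B(x,\delta)$ for some $x\in\Lambda$.*

*Then $\mathcal C$ is summable.*

*Proof.* Put $\gamma=\frac12\min_{x\in\Lambda}\mu\{z:|z-x|<\delta/2\}>0$. For $\ell\ge1$ define the stopping time
$$\sigma=\inf\Big\{j\ge\ell:\ \sup_{y\in B}|F_j(y)-F_\ell(0)|>\delta/2\Big\}.$$
By (C), $F_j$ converges a.s., uniformly on $B$, to a random constant with law $\mu$. So we can fix $\ell$ such that
$$\mathbb P(\sigma<\infty)\le\gamma/2,\qquad \mathbb P(|F_\ell(0)-x|<\delta/2)\ge\gamma\quad(x\in\Lambda).$$
Neither $\ell$ nor $\sigma$ depends on a target.

Fix $K\in\mathcal C$, $y,y'\in\Sigma\cap B$ and $k\ge\ell$, and let $D=\{1_K(F_ky)\ne1_K(F_ky')\}$. For $j\le k$ we have $F_k=F_j\circ(f_{j+1}\circ\cdots\circ f_k)$ and $F_j^{-1}K\in\mathcal C$. Therefore
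$$\mathbb P(D\mid f_1,\dots,f_j)\le u_{k-j}.$$

Take $x\in\Lambda$ as in (P), and let $G=\{|F_\ell(0)-x|<\delta/2\}$. On $G\cap\{\sigma>k\}$, both $F_ky$ and $F_ky'$ lie in $\Sigma\cap B(x,\delta)$, so $D$ fails. Thus $D\subset G^c\cup\bigcup_{j=\ell}^k\{\sigma=j\}$ almost surely. Taking probabilities and then the supremum over $K,y,y'$ gives
$$u_k\le(1-\gamma)u_{k-\ell}+\sum_{j=\ell}^k\mathbb P(\sigma=j)\,u_{k-j}.$$
Summing, $\sum_{k\le N}u_k\le\ell+(1-\gamma/2)\sum_{k\le N}u_k$. Hence $\sum_ku_k\le2\ell/\gamma$. ∎

## 3. The two classes of targets

**Lemma 6.** *For each $m$, the class of sets described in (a) is summable.*

*Proof.* Let $\mathcal P$ be the finite-dimensional space of restrictions to $\Sigma$ of polynomials of degree at most $m$. Point evaluations span its dual. So there is a finite $\Lambda\subset\Sigma$ for which $\|q\|=\max_\Lambda|q|$ is a norm on $\mathcal P$. By continuity of the elements of a basis, there is $\delta>0$ with
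$$|q(y)-q(x)|\le\tfrac12\|q\|\qquad(q\in\mathcal P,\ x\in\Lambda,\ y\in\Sigma\cap B(x,\delta)).$$
Choose $x\in\Lambda$ with $|q(x)|=\|q\|$. Then $q$ has constant sign on $\Sigma\cap B(x,\delta)$. This includes the case where $q$ vanishes on $\Sigma$.

So Lemma 5 applies to the class of sets $\{q>0\}$ with $\deg q\le m$. Passing to Boolean combinations of $m$ such sets multiplies $u_k$ by at most $m$. ∎

**Lemma 7.** *Under (b1), (b2) or (b3), the class of convex Borel sets is summable.*

*Proof.* Let $L$ be the affine hull of $\Sigma$ and let $V=L-L$. The case $V=\{0\}$ is trivial, so assume $V\neq\{0\}$. If $y\in\Sigma$ is not in the relative interior of $\operatorname{conv}\Sigma$, there is a unit vector $e\in V$ with
$$\langle e,y-z\rangle\ge0\quad\text{for all }z\in\Sigma.\tag{3}$$

**Case (b3).** There are $x_0,x_1,\dots,x_m\in\Sigma$ and $\delta>0$ such that
$$L\cap B(x_0,2\delta)\subset\operatorname{conv}\{x_1,\dots,x_m\}.$$
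Let $K$ be convex. If $K$ misses some $\Sigma\cap B(x_i,\delta)$ with $i\geq1$, then $1_K$ is constant there. Otherwise pick $z_i\in K\cap\Sigma\cap B(x_i,\delta)$ for each $i\ge1$. For every unit $e\in V$,
$$\max_i\langle e,z_i-x_0\rangle\ge2\delta-\delta=\delta .$$
By separation, $K\supset L\cap B(x_0,\delta)$. So (P) holds and Lemma 5 applies.

**Case (b2).** We prove (b3). If it fails, choose for each $y\in\Sigma$ a unit vector $e(y)\in V$ satisfying (3). The lexicographically smallest choice is Borel.

Let $Z,Z'$ be independent with law $\mu$, and independent of the maps. Both $F_kZ$ and $F_kZ'$ have law $\mu$, and their difference tends to $0$. Approximating $e$ in $L^1(\mu)$ by bounded uniformly continuous functions gives
$$\eta_k:=|e(F_kZ)-e(F_kZ')|\to0\quad\text{in probability.}$$
Write $\Pi_k=\rho_kO_k$ with $\rho_k>0$ and $O_k$ orthogonal. Since $F_kL\subset L$, we have $O_kV=V$. By (3),
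$$\langle e(F_kZ),O_k(Z-Z')\rangle\ \ge\ 0\ \ge\ \langle e(F_kZ'),O_k(Z-Z')\rangle .$$
So the unit vector $e_k=O_k^{\mathsf T}e(F_kZ)\in V$ satisfies $|\langle e_k,Z-Z'\rangle|\le\eta_k|Z-Z'|$.

The pair $(e_k,Z)$ is independent of $Z'$. Along a subsequence it converges in law to a pair $(e_\infty,Z_\infty)$, which we take independent of $Z'$. Then $\langle e_\infty,Z_\infty-Z'\rangle=0$ a.s. By Fubini's theorem, $\mu$ is carried by a proper affine subspace of $L$, a contradiction.

**Case (b1), with $A_1=A$ invertible.** Again we prove (b3). Let $\mathcal X$ be the support of $X_1$. Since $\Sigma$ is closed, every map $y\mapsto Ay+x$ with $x\in\mathcal X$ preserves $\Sigma$. Put
$$V_n=\operatorname{span}\{A^j(x-x'):j\ge n,\ x,x'\in\mathcal X\}.$$
Then $V_n=A^nV_0\subset V_0$, so $V_n=V_0$ by invertibility. Also $V\subset V_0$, by the series for $Y_0$. We can therefore choose inductively a basis
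$$A^{n_i+d}(x_i-x_i'),\qquad 1\le i\le m,$$
of $V_0$, with $x_i,x_i'\in\mathcal X$, $n_1\ge0$ and $n_{i+1}>n_i+d$.

Let $\sum_{j=0}^d\chi_jt^j$ be the characteristic polynomial of $A$, with $\chi_d=1$. For $0\le j\le d$, set $z_{n_i+j}=x_i$ if $\chi_j>0$ and $z_{n_i+j}=x_i'$ otherwise. Choose the other $z_n\in\mathcal X$ arbitrarily. For $M>n_m+d$ and $y_0\in\Sigma$, the point
$$y=\sum_{n=0}^{M-1}A^nz_n+A^My_0$$
lies in $\Sigma$.

Suppose $e\in V$ satisfies (3) at $y$. Switching $z_{n_i+j}$ between $x_i$ and $x_i'$ gives another point of $\Sigma$, so
$$\chi_j\langle e,A^{n_i+j}(x_i-x_i')\rangle\ge0\qquad(0\le j\le d).$$
For each $i$, these numbers sum to zero by the Cayley–Hamilton theorem, so each of them vanishes. Taking $j=d$ shows $e\perp V_0$, hence $e=0$. So $y$ is in the relative interior of $\operatorname{conv}\Sigma$.

**Case (b1), general $A$.** Let $\pi$ be the projection onto $\operatorname{im}A^d$ along $\ker A^d$. It commutes with $A$, and $A$ is invertible on $\operatorname{im}A^d$. On that space, the maps $f_n'(y)=Ay+\pi X_n$ satisfy (C), and their stationary support contains $\pi\Sigma$. For $k\ge d$,
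$$F_k(y)=F_d\big(f'_{d+1}\circ\cdots\circ f_k'(\pi y)\big).$$
Conditioning on $F_d$ bounds $u_k$ by the coefficient $u'_{k-d}$ of the projected recursion, for convex sets and the bounded set $\pi B$. The previous case applies. ∎

## 4. A bounded potential and a maximal inequality

Fix an admissible sequence and a ball $B$ as in Theorem 1. By Lemmas 6 and 7, some summable class contains $B$ and every $K_n$. Let $u_k$ be its coefficients on $B$. Put
$$H=1+3\sum_{k\ge0}u_k,\qquad \varphi_n=1_{K_n}-\frac{p_n}{\mu(B)}1_B,\qquad \beta_k=\sup_n\sup_{y\in\Sigma\cap B}|Q^k\varphi_n(y)| .$$
Each $\varphi_n$ vanishes outside $B$, has $\mu$-mean zero, and satisfies $|\varphi_n|\le1$.

Write $T=T_B$ and $w_j=\mathbb P(T=j)$. Then $w_0=\mu(B)\ge3/4$, so
$$w_0^{-1}\sum_{j\ge1}w_j\le\tfrac13.\tag{4}$$

**Lemma 8.** *We have $\sum_k\beta_k\le H$. Moreover, $\sum_{k\ge0}\sup_n|Q^k\varphi_n(y)|\le H$ for every $y\in\Sigma$.*

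*Proof.* Decomposing at the first visit to $B$ gives
$$0=\mathbb E\varphi_n(Y_k)=\sum_{j=0}^k\mathbb E\big[1_{\{T=j\}}Q^{k-j}\varphi_n(Y_j)\big].$$
The oscillation of $Q^k\varphi_n$ on $\Sigma\cap B$ is at most $2u_k$. So for any $y\in\Sigma\cap B$, the term $j=0$ differs from $w_0Q^k\varphi_n(y)$ by at most $2w_0u_k$. Hence
$$\beta_k\le2u_k+w_0^{-1}\sum_{j=1}^kw_j\beta_{k-j}.$$
Summing over $k\le N$ and using (4) gives $\sum_{k\le N}\beta_k\le3\sum_ku_k$.

For the chain started at an arbitrary $y\in\Sigma$, the same decomposition gives $|Q^k\varphi_n(y)|\le\sum_{j\le k}\mathbb P_y(T=j)\beta_{k-j}$. Summing over $k$ completes the proof. ∎

**Lemma 9.** *In both time directions, for $N\ge1$ and $t>0$,*
$$\mathbb P\Big(\max_{n\le N}|S_n-R_n|>38H\sqrt{t(\Psi_N+t)}\Big)\le4e^{-t}.$$

*Proof.* Consider forward time first. Put
$$\xi_n=\varphi_n(Y_n),\qquad\Delta_n=\sum_{j=1}^n\xi_j=S_n-R_n,\qquad U_n=\sum_{j=n+1}^NQ^{j-n}\varphi_j(Y_n).$$
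By Lemma 8, $|U_n|\le H$. By the Markov property, $\mathbb E[\xi_n+U_n\mid\mathcal F_{n-1}]=U_{n-1}$.

Let $|\lambda|\le1/(8H)$, $|\xi|\le1$ and $|U|\le H$. The number $z=\lambda\xi/(1+\lambda U)$ satisfies $|z|\le1/7$, so
$$\log(1+z)\ge z-z^2\ge\lambda\xi-4H\lambda^2|\xi| .$$
Equivalently, $(1+\lambda U)e^{\lambda\xi-4H\lambda^2|\xi|}\le1+\lambda(\xi+U)$. It follows that
$$(1+\lambda U_n)\exp\Big(\lambda\Delta_n-4H\lambda^2\sum_{j=1}^n|\xi_j|\Big),\qquad0\le n\le N,$$
is a positive supermartingale. Its first factor lies in $[7/8,9/8]$.

Take $\lambda>0$ and apply the maximal inequality for positive supermartingales with $\pm\lambda$. Outside an event of probability at most $4e^{-t}$,
$$\lambda|\Delta_n|\le t+4H\lambda^2\sum_{j=1}^n|\xi_j|\qquad\text{for all }n\le N.$$
Now $|\xi_j|\le\xi_j+2p_j/\mu(B)$, so $\sum_{j\le n}|\xi_j|\le|\Delta_n|+3\Psi_N$. Since $4H\lambda\le1/2$, we get
$$|\Delta_n|\le2t/\lambda+24H\lambda\Psi_N .$$
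With $\lambda=(8H)^{-1}\sqrt{t/(\Psi_N+t)}$, the right side is at most $19H\sqrt{t(\Psi_N+t)}$.

For backward time, apply this to $Y_{-N},\dots,Y_{-1}$ with the targets $K_N,\dots,K_1$. The constant $H$ is unchanged, and each backward partial sum is a difference of two forward partial sums. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* The convergent case is the first Borel–Cantelli lemma, so assume $\Psi_N\to\infty$.

Apply Lemma 9 with $N_i=\max\{N:\Psi_N\le2^i\}$ and $t=2\log i$, for $i\geq2$. The exceptional probabilities are summable. This proves part 2.

For every permitted $B$,
$$R_N/\Psi_N\le1/\mu(B),\qquad \mathbb E|R_N/\Psi_N-1|\le2(1-\mu(B)).$$
Use part 2 along a sequence of balls with $\mu(B)\to1$. We obtain $\limsup S_N/\Psi_N\le1$ a.s., and $S_N/\Psi_N\to1$ in probability. A subsequence converges almost surely, so the upper limit equals $1$. In particular $S_N\to\infty$ a.s., which proves part 1.

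Now let $(p_n)$ be non-increasing. For a bounded measurable $h$, put $\bar h_n=n^{-1}\sum_{j=1}^nh(Y_j^*)$. Then
$$\sum_{n=1}^Np_nh(Y_n^*)=\sum_{n<N}n(p_n-p_{n+1})\bar h_n+Np_N\bar h_N .$$
The weights on the right are nonnegative and sum to $\Psi_N$. Birkhoff's theorem therefore gives
$$\Psi_N^{-1}\sum_{n=1}^Np_nh(Y_n^*)\to\int h\,d\mu\quad\text{a.s.}\tag{5}$$
Taking $h=1_B$ gives $R_N\sim\Psi_N$, which completes part 3. ∎

*Proof of Corollary 2.* For bounded $(r_n)$, (2) is part 1 of Theorem 1. For unbounded $(r_n)$, the series diverges and the probability is at least $\limsup\Phi(r_n)=1$. Taking $r_n=cg(n)$ for rational $c>0$ gives (1).

Under dominated variation, $\Phi(2r)\le C\Phi(r)$ for all $r>0$. So the convergence of $\sum\Phi(cg(n))$ does not depend on $c$.

In the remaining case we use Watanabe's construction. If $x\notin\Sigma$, take $g\equiv\operatorname{dist}(x,\Sigma)$. If $x\in\Sigma$, choose $\rho_k\downarrow0$ with $\Phi(\rho_k/2)\le2^{-k}\Phi(\rho_k)$. Let $g_0$ take the values $\rho_k$ in order, each $\lceil1/\Phi(\rho_k)\rceil$ times. Then $\sum\Phi(g_0(n))=\infty$ and $\sum\Phi(g_0(n)/2)<\infty$. So (1) has a value $c\in[1/2,1]$ for $g_0$, and $g=cg_0$ works. ∎

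## 6. Proof of Theorem 3

We use the following standard facts. Let $M_N$ be a martingale with uniformly bounded increments and predictable variance $\langle M\rangle_N$.

* Almost surely, $M_N$ converges on $\{\langle M\rangle_\infty<\infty\}$ and is $o(\langle M\rangle_N)$ on the complement [6, Chapter 2].
* If $\langle M\rangle_N\sim\Psi_N\to\infty$ a.s., then $M_N/\sqrt{\Psi_N}\Rightarrow\mathcal N(0,1)$ [6, Corollary 3.1], and $\limsup\pm M_N/\sqrt{2\Psi_N\log\log\Psi_N}=1$ a.s. [11].

Put
$$\xi_n=\varphi_n(Y_n),\qquad U_n=\sum_{k\ge1}Q^k\varphi_{n+k}(Y_n),\qquad D_n=\xi_n+U_n-U_{n-1}.$$
By Lemma 8, the $D_n$ are bounded martingale differences, and $\sum_{n\le N}D_n=S_N-R_N+O(1)$. It suffices to prove that
$$\mathcal V_N:=\sum_{n\le N}\mathbb E[D_n^2\mid\mathcal F_{n-1}]\sim\Psi_N\quad\text{a.s.}$$

By Poincaré recurrence, the hypothesis on $x$ forces $\mu(\{x\})=0$. Thus $p_n\downarrow0$, and $S_N\sim\Psi_N$ by Theorem 1. Since $|\xi_n^2-1_{K_n}(Y_n)|\le3p_n(1_{K_n}(Y_n)+p_n)$, we get
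$$\sum_{n\le N}\xi_n^2\sim\Psi_N\quad\text{a.s.}\tag{6}$$

Next define
$$h_m(y)=\sum_{k\ge1}\min\big\{\beta_k,\ Q^k1_{K_m}(y)+\tfrac43p_m\big\}.$$
For $n\ge m$ we have $|U_n|\le h_m(Y_n)$ on $\{Y_n\in B\}$. For each fixed $k\ge1$, as $m\to\infty$,
$$\int Q^k1_{K_m}\,d\mu=p_m\to0,\qquad \sup_{K_m}Q^k1_{K_m}\le\mathbb P\big(|F_kx-x|\le(1+\|\Pi_k\|)r_m\big)\to0 .$$
Since $\sum\beta_k<\infty$, both $\int h_m\,d\mu$ and $\sup_{K_m}h_m$ tend to $0$. Also
$$\sum_{n=m}^N|\xi_nU_n|\le S_N\sup_{K_m}h_m+\tfrac43\sum_{n\le N}p_nh_m(Y_n).$$
Divide by $\Psi_N$, use (5), and let $m\to\infty$. This gives $\sum_{n\le N}|\xi_nU_n|=o(\Psi_N)$ a.s.

We have $D_n^2+2U_{n-1}D_n=(\xi_n+U_n)^2-U_{n-1}^2$. Summing and using (6),
$$\sum_{n\le N}\big(D_n^2+2U_{n-1}D_n\big)=\sum_{n\le N}\big(\xi_n^2+2\xi_nU_n\big)+O(1)\sim\Psi_N .$$
The left side minus $\mathcal V_N$ is a martingale with bounded increments. Its predictable variance is at most $25H^2\mathcal V_N$, because $|D_n+2U_{n-1}|\le5H$. So it is $o(\mathcal V_N)+O(1)$ a.s. Hence $\mathcal V_N\sim\Psi_N$. ∎

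## 7. Proof of Theorem 4

**2 ⇒ 1.** Enlarging $B$ decreases $T_B$, so we may take $B$ as in Section 4. Put
$$\psi=1_B-\mu(B),\qquad c_k=\sup_{\Sigma\cap B}|Q^k\psi| .$$
The first-entrance decomposition now reads
$$0=\sum_{j=0}^k\mathbb E\big[1_{\{T=j\}}Q^{k-j}\psi(Y_j)\big]-w_0\,\mathbb P(T>k).$$
As in Lemma 8, it gives
$$c_k\le u_k+\mathbb P(T>k)+w_0^{-1}\sum_{j=1}^kw_jc_{k-j}.\tag{7}$$

Let $\Gamma(s)$ be the supremum of $\sum_{k\ge0}v_kc_k$ over sequences with $0\le v_k\le1$ and $\sum v_k\le s$. Then $\Gamma(s)\le s$, and the constraints on $(v_k)$ are preserved by left shifts. Multiplying (7) by $v_k$, summing, and using (4), we obtain
$$\Gamma(s)\le\tfrac32\Big(\sum_ku_k+\mathbb E\min(T,s)\Big).$$
Since $|\operatorname{Cov}(1_B(Y_0),1_B(Y_k))|\le c_k$, we have $\operatorname{Var}R_N\le4\Psi_N\Gamma(\Psi_N)$.

Fix $\theta>1$ and let $N_i$ be the first $N$ with $\Psi_N\ge\theta^i$. Then
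$$\sum_{i\ge1}\operatorname{Var}(R_{N_i}/\Psi_{N_i})\le C\sum_{i\ge1}\big(\theta^{-i}+\mathbb E\min(\theta^{-i}T,1)\big)\le C_\theta(1+\mathbb E\log^+T)<\infty .$$
As $\mathbb ER_N=\Psi_N$, it follows that $R_{N_i}/\Psi_{N_i}\to1$ a.s. Since $R_N$ is non-decreasing and $\Psi_{N_{i+1}}/\Psi_{N_i}\to\theta$, letting $\theta\downarrow1$ gives $R_N\sim\Psi_N$ a.s. Part 2 of Theorem 1 then gives $S_N\sim\Psi_N$.

**1 ⇒ 2.** Suppose $B$ is a closed ball with $\mu(B)>0$ and $\mathbb E\log^+T_B=\infty$. Then the numbers $q_i=\mathbb P(T_B\ge2^i)$, $i\ge1$, have infinite sum.

For an integer block $I_i=(n_i,n_i+2^i]$, let $G_i$ be the event that $Y_n^*\notin B$ for all $n\in I_i$. It has probability $q_i$. By mixing, we can choose the blocks successively, each to the right of the previous one, so that
$$\mathbb P(G_i\cap G_j)\le q_iq_j+2^{-i-j}\qquad(j<i).$$
Then $\operatorname{Var}\sum_{i\le m}1_{G_i}\le1+\sum_{i\le m}q_i$. By Chebyshev's inequality, infinitely many $G_i$ occur a.s.

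Let $K_n=B$ on the blocks and $K_n=\emptyset$ elsewhere. On $G_i$ we have $S_{n_i+2^i}=S_{n_i}$, while $\Psi_{n_i+2^i}\ge2\Psi_{n_i}$. So almost surely $S_N/\Psi_N$ does not tend to $1$.

**Deterministic invertible $A$.** Since $A^k\to0$, there is a norm with
$$e^{-\kappa}|y|\le|Ay|\le b|y|$$
for some $\kappa>0$ and $b\in(0,1)$. Conditions 2 and 3 do not depend on the norm, so we use this one.

Put $\zeta_j=\log^+|X_j|$ and $\zeta=\zeta_1$. By (C), $A^{j-1}X_j\to0$, so a.s. $\zeta_j\le\kappa j$ for all large $j$. The Borel–Cantelli lemmas then give $\mathbb E\zeta<\infty$, and hence $\zeta_j/|j|\to0$ a.s. as $|j|\to\infty$.

**3 ⇒ 2.** Let $v(y)=\log(1+|y|)$ and $c=\frac12|\log b|$. By dominated convergence,
$$Qv(y)-v(y)\le\mathbb E\log\frac{1+b|y|+|X_1|}{1+|y|}\longrightarrow-2c\qquad(|y|\to\infty).$$
So $Qv\le v-c$ outside some ball $B$, and optional stopping gives $\mathbb E[T_B\mid Y_0]\le v(Y_0)/c$.

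Let $M=\sup_{j\ge0}(\zeta_{-j}-cj)^+$. Then $|Y_0|\le e^M\sum_{j\ge0}e^{-cj}$, so $v(Y_0)\le M+C$. Moreover,
$$\mathbb E\log(1+M)\le\sum_{j\ge0}\mathbb E\log\big(1+(\zeta-cj)^+\big)\le\mathbb E\big[(1+\zeta/c)\log(1+\zeta)\big]<\infty .$$
The conditional Jensen inequality now gives $\mathbb E\log(1+T_B)<\infty$.

**2 ⇒ 3.** Put
$$\Theta_k=\max_{0\le n<k}\sum_{i\le n}|A^{n-i}X_i|\ \le\ \sum_{i\le0}b^{-i}|X_i|+\frac1{1-b}\max_{1\le i\le k}|X_i| .$$
For large $k$, $\mathbb P(\Theta_k\le e^k)\ge1/2$. For $j\ge k$, define $\Theta_{k,j}$ in the same way with the term $i=-j$ deleted, and let
$$G_{k,j}=\{\zeta_{-j}>(2\kappa+2)j,\ \Theta_{k,j}\le e^k\}.$$
On $G_{k,j}$, for $0\le n<k$, we have $|A^{n+j}X_{-j}|>e^{2k}$ and hence $|Y_n|>e^{2k}-e^k$. So for each large $k$, the events $G_{k,j}$ with $j\geq k$ are disjoint and imply $T_B\ge k$. By independence,
$$\mathbb P(T_B\ge k)\ge\tfrac12\sum_{j\ge k}\mathbb P\big(\zeta>(2\kappa+2)j\big).$$
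Condition 2 says that $\sum_kk^{-1}\mathbb P(T_B\ge k)<\infty$. Therefore $\sum_j(\log j)\,\mathbb P(\zeta>(2\kappa+2)j)<\infty$, which is condition 3. ∎

## 8. The hypotheses on the targets are needed

**Boundedness.** Let $Y_n=Y_{n-1}/2+X_n$ with $X_n\ge0$, and suppose $\zeta=\log^+X_1$ satisfies $\mathbb E\zeta<\infty=\mathbb E\zeta^2$. For large $n$,
$$\mu[e^n,\infty)\ge\mathbb P(\zeta_{-j}\ge n+j\text{ for some }j\ge0)\ge\tfrac12\sum_{j\ge0}\mathbb P(\zeta\ge n+j).$$
The sum over $n$ diverges. So there are compact intervals $K_n\subset[e^n,\infty)$ with $\sum\mu(K_n)=\infty$. But $Y_n\le Y_0+2\max_{1\le j\le n}X_j\le e^{o(n)}$ a.s., so only finitely many of them are hit.

**The extra hypothesis for convex targets.** Let $\epsilon_n$ be independent fair bits, and let
$$f_n(y_1,y_2)=\Big(\frac{y_1+\epsilon_n}2,\ \frac{y_2+2\epsilon_ny_1+\epsilon_n}4\Big).$$
These maps are invertible contractions. Here $Y_n=(t_n,t_n^2)$, where $t_n=(t_{n-1}+\epsilon_n)/2$ is uniform on $[0,1]$. Almost surely $t_n=2^jt_{n+j}\bmod1$.

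Split the positive integers into consecutive blocks $\{n_i,\dots,n_i+i-1\}$. For $0\le j<i$, let $J_{i,j}$ be the closure of $\{t\in[0,1):2^jt\bmod1\le i^{-2}\}$, and put
$$K_{n_i+j}=\operatorname{conv}\{(t,t^2):t\in J_{i,j}\}.$$
By strict convexity of the parabola, the $i$ events $\{Y_{n_i+j}\in K_{n_i+j}\}$ all coincide a.s. with $\{t_{n_i}\le i^{-2}\}$. Hence $\sum\mu(K_n)=\sum_i1/i=\infty$, yet almost surely only finitely many targets are hit. Theorem 1 still applies to Euclidean balls for this recursion.

## References

1. R. Bhattacharya, M. Majumdar, On a theorem of Dubins and Freedman, *J. Theoret. Probab.* 12 (1999).
2. P. Bougerol, N. Picard, Strict stationarity of generalized autoregressive processes, *Ann. Probab.* 20 (1992), 1714–1730.
3. J. Dedecker, F. Merlevède, E. Rio, Criteria for Borel–Cantelli lemmas with applications to Markov chains and dynamical systems, arXiv:1904.01850.
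4. L. Dubins, D. Freedman, Invariant probabilities for certain Markov processes, *Ann. Math. Statist.* 37 (1966).
5. M. I. Gordin, The central limit theorem for stationary processes, *Soviet Math. Dokl.* 10 (1969).
6. P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
7. N. Haydn, M. Nicol, S. Vaienti, L. Zhang, Central limit theorems for the shrinking target problem, *J. Stat. Phys.* 153 (2013).
8. Y. He, B. Li, S. Velani, Shrinking targets versus recurrence: a brief survey, arXiv:2511.02377.
9. J. Huang, B. Li, S. Velani, Exponential mixing for Gibbs measures on self-conformal sets and applications, arXiv:2504.00632.
10. J. Neveu, Potentiel markovien récurrent des chaînes de Harris, *Ann. Inst. Fourier* 22 (1972).
11. W. F. Stout, A martingale analogue of Kolmogorov's law of the iterated logarithm, *Z. Wahrsch. Verw. Gebiete* 15 (1970).
12. T. Watanabe, Limit theorems for shift selfsimilar additive random sequences, *Osaka J. Math.* 39 (2002), 561–603.
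13. T. Watanabe, Escape rates for multi-dimensional shift selfsimilar additive sequences, arXiv:1403.0696.
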